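\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\ba}{\mathbf a}

\title{Runge--Kutta-Aligned Boundary Data: Removing Order Reduction\\ from Explicit DG Schemes for Nonlinear Hyperbolic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Explicit Runge--Kutta (RK) methods lose accuracy when boundary data are imposed at their inner stages. In 1995, Carpenter, Gottlieb, Abarbanel and Don found stage data that restore the order without reducing the time step, but for nonlinear equations their remedy stops at third order. This paper gives a remedy of every order for discontinuous Galerkin (DG) discretizations of nonlinear hyperbolic systems with nonlinear boundary conditions, in any dimension. The boundary residual of a cell-local predictor is sampled in time and passed to each stage with weights that reproduce the stage polynomial. This RK alignment cancels the feedback of the numerical error into the boundary data to leading order. For degree $k$, RK order $r$, smooth solutions and dissipative fluxes, we prove the error bound $O(h^{k+1/2}+\tau^r)$ under a standard CFL condition, and $O(h^{k+1}+\tau^r)$ in one dimension with upwind fluxes and nonzero wave speeds. The temporal order $r$ persists at every CFL number for which the linearized scheme is stable. We also show that the conventional stage data give exactly order $5/2$, and that the 1995 data give exactly order $7/2$ for linear boundary conditions. For standard RK methods, no rule that uses only the prescribed boundary values does better.
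\end{abstract}

\noindent\textbf{Key words.} discontinuous Galerkin methods, hyperbolic systems, Runge--Kutta methods, boundary conditions, order reduction, error estimates

\noindent\textbf{AMS subject classifications.} 65M60, 65M12, 65M15, 65M20, 35L50

\section{Introduction}

Runge--Kutta discontinuous Galerkin (RKDG) methods \cite{CS} are widely used high-order solvers for hyperbolic conservation laws. In the absence of boundaries, their fully discrete error theory for smooth solutions is well developed. It covers second- and third-order time stepping for symmetrizable systems \cite{ZS,LSZ} and fourth-order time stepping for scalar equations \cite{AXSZ}.

Boundaries, however, create a difficulty that no refinement of the spatial discretization removes. The inner stages of an explicit RK method approximate the solution only to low order, and the method relies on cancellation among their errors. Imposing the exact boundary values at the stage times disturbs this cancellation and reduces the order \cite{SVH,CGAD}. Carpenter, Gottlieb, Abarbanel and Don \cite{CGAD} proposed two remedies. The first imposes the boundary condition only at the end of the step; it keeps the order but needs a much smaller time step. The second builds the stage data from time derivatives of the boundary data; it keeps the time step, but for nonlinear equations it works only up to third order. This leaves the following question.
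\begin{quote}
Can the stage data be chosen so that an explicit RK method of any order keeps both its order and its time step for a general nonlinear system?
\end{quote}

Several partial answers are known. Corrected stage values for nonlinear problems and methods of order three or four were derived in \cite{AGC,Pat}. Zhao, Huang and Ruuth \cite{ZHR} treat any order for finite difference schemes by combining the RK recursion at the boundary with an inverse Lax--Wendroff procedure. These works rest on truncation-error arguments and experiments. Zhang \cite{Zh} proved error estimates for third-order RKDG schemes for a linear scalar inflow problem. Methods of high weak stage order \cite{BKRSS} avoid order reduction for linear problems at the price of extra stages. The compact RKDG method \cite{CSX} uses no boundary data at inner stages and shows full order in experiments, but it changes the scheme and its CFL limit, and its boundary analysis is left open there. We know of no convergence proof at full order for a nonlinear system with both incoming and outgoing waves.

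This paper answers the question affirmatively. The starting point is an idea of Peng, Li and Wu \cite{PLW}, who studied superconvergence of oscillation-eliminating DG schemes on periodic domains. They match the strength of a damping step to the weights of each RK stage, so that a low-order residual cancels, and they absorb the remaining stage errors into correction functions. We apply both steps to the boundary condition. A boundary cell predicts its own stage values, and a sampled boundary residual corrects that prediction. The sampling weights do not affect consistency, so we are free to align them with the stage. The aligned weights remove the leading dependence of the stage data on the numerical error.

The main contributions are as follows.
\begin{itemize}
\item \textit{RK-aligned boundary data.} The construction applies to every explicit RK method. It involves only boundary cells and needs no derivatives of the data and no characteristic decomposition.
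\item \textit{Full-order convergence.} We prove fully discrete error estimates of arbitrary order for nonlinear symmetrizable systems on unstructured meshes (Theorem~\ref{thm:main}).
\item \textit{No loss of time step.} The temporal order is retained whenever the usual linearized scheme with homogeneous data is stable (Theorem~\ref{thm:cfl}).
\item \textit{Sharp limits of the classical treatments.} We find their exact orders and prove that information from the interior is necessary to exceed them (Theorem~\ref{thm:sharp}).
\end{itemize}

Section~\ref{sec:frame} describes the scheme, and Section~\ref{sec:results} states the results. Section~\ref{sec:proofs} analyzes the aligned data, and Section~\ref{sec:data} the treatments that use only boundary values. Section~\ref{sec:end} concludes.

\section{RK-aligned boundary data for hyperbolic systems}\label{sec:frame}

On a bounded polytope $\Omega\subset\mathbb R^d$, consider
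\begin{equation}\label{eq:pde}
\partial_tu=\mathcal F(u):=-\sum_{l=1}^d\partial_lf_l(u)\quad\text{in }\Omega,\qquad G(u,x)=g(x,t)\quad\text{on }\partial\Omega ,
\end{equation}
with $u\in\mathbb R^m$. The number of components of $G$ may differ from one side of $\Omega$ to another. We write $A_l=f_l'$ and $G'=\partial_uG$. For a unit normal $\nu$, we set $f_\nu=\sum_l\nu_lf_l$ and $A_\nu=f_\nu'$.

\subsection{Formulation}

Take a conforming, shape-regular, quasi-uniform mesh of simplices or boxes, of size $h$. The space $V_h$ consists of piecewise $\mathbb P^k$ functions (or $\mathbb Q^k$ functions on boxes) with values in $\mathbb R^m$, and $\Pi$ is the $L^2$ projection onto it. On an interior face, $\nu$ points from the $-$ side to the $+$ side, $\jump v=v^+-v^-$ and $\{v\}=(v^++v^-)/2$. On $\partial\Omega$, $\nu$ points outward. The numerical fluxes are
\begin{equation}\label{eq:flux}
\hat f(v)=\{f_\nu(v)\}-\tfrac12B(v^-,v^+,x)\jump v,\qquad
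\hat f_\partial(v,\gamma)=f_\nu(v)+N(v,\gamma,x)\bigl(G(v,x)-\gamma\bigr),
\end{equation}
where $B$ is a dissipation matrix, $N$ is a penalty matrix, and $\gamma$ is the boundary value to be imposed. The DG operator $\mathcal L(v,\gamma)\in V_h$ is defined, with exact integration, by
\[
(\mathcal L(v,\gamma),\varphi)=\sum_{K,l}(f_l(v),\partial_l\varphi)_K+\sum_{e\text{ interior}}\int_e\hat f(v)\cdot\jump\varphi-\int_{\partial\Omega}\hat f_\partial(v,\gamma)\cdot\varphi\qquad\forall\varphi\in V_h .
\]

Let $\ba=(a_{ij})$, $b$ and $c=\ba\mathbf 1$ be the coefficients of an explicit $s$-stage RK method of order $r$, and put $a_{s+1,j}=b_j$. With $t_n=n\tau$, the RKDG scheme is
\begin{equation}\label{eq:rkdg}
u_h^{n,i}=u_h^n+\tau\sum_{j<i}a_{ij}\,\mathcal L(u_h^{n,j},\gamma^{n,j}),\quad 1\le i\le s+1,\qquad u_h^{n+1}=u_h^{n,s+1}.
\end{equation}
The stage polynomials are $P_i(z)=1+z\sum_{j<i}a_{ij}P_j(z)=\sum_jp_{ij}z^j$, and $R=P_{s+1}$ is the stability polynomial. Only the stage data $\gamma^{n,i}$ remain to be chosen. The conventional choice (for $c_i\in[0,1]$) and the choice of \cite{CGAD} are, respectively,
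\[
\text{(T0)}\quad\gamma^{n,i}=g(\cdot,t_n+c_i\tau),\qquad\qquad
\text{(T1)}\quad\gamma^{n,i}=\sum_jp_{ij}\tau^j\partial_t^jg(\cdot,t_n).
\]

\subsection{The aligned data}

Fix an auxiliary explicit RK method of order at least $r$ whose stability polynomial $\widetilde R(z)=\sum_{j\le\tilde s}\tilde r_jz^j$ has $\tilde r_j\ne0$ for all $j\le s-1$. For the usual methods this can be the method itself. In general, any method of order at least $\max(r,s-1)$ will do. Let $\theta_\ell=\ell/\tilde s$ for $0\le\ell\le\tilde s$. For $1\le i\le s$, choose weights $\alpha_{i\ell}$ that satisfy the \emph{alignment condition}
\begin{equation}\label{eq:align}
\sum_{\ell}\alpha_{i\ell}\,\widetilde R(\theta_\ell z)=P_i(z).
\end{equation}
Since $\deg P_i\le s-1$, it suffices to solve the Vandermonde system $\sum_\ell\alpha_{i\ell}\theta_\ell^j=p_{ij}/\tilde r_j$ for $j\le s-1$, with right-hand side $0$ for $s\le j\le\tilde s$.

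On each cell $K$ with a face on $\partial\Omega$, consider the local system
\begin{equation}\label{eq:local}
q'=\Pi\mathcal F(q)\quad\text{on }K,\qquad q(t_n)=u_h^n|_K .
\end{equation}
It involves no neighbor and no boundary condition, like the predictors of \cite{DBTM,CSX}. Let $q^1,\dots,q^s$ be the stages of the main method applied to \eqref{eq:local} with step $\tau$. Let $\tilde q^{\,\ell}$ be the result of one step of size $\theta_\ell\tau$ of the auxiliary method. The \emph{RK-aligned boundary data} on $\partial K\cap\partial\Omega$ are
\begin{equation}\label{eq:aligned}
\gamma^{n,i}=G(q^i,x)+\sum_\ell\alpha_{i\ell}\Bigl(g(x,t_n+\theta_\ell\tau)-G(\tilde q^{\,\ell},x)\Bigr).
\end{equation}

\begin{example}
For the classical fourth-order method, used as its own auxiliary method, $\theta_\ell=\ell/4$ and
\[
(\alpha_{i\ell})=\begin{pmatrix}1&0&0&0&0\\-19/6&8&-6&8/3&-1/2\\17/2&-80/3&32&-16&19/6\\-24&272/3&-128&80&-53/3\end{pmatrix}.
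\]
\end{example}

\begin{remark}[The role of alignment]
For any weights, \eqref{eq:aligned} is consistent, because the residuals in parentheses are small along a smooth solution. The danger is that an error $e$ in $u_h^n$ feeds back into the data. To leading order, this feedback is $G'\bigl[P_i(\tau D)-\sum_\ell\alpha_{i\ell}\widetilde R(\theta_\ell\tau D)\bigr]e$, where $D$ is the linearized local operator. As $\tau D=O(1)$, such a term would alter the amplification operator and hence the stability limit. Condition \eqref{eq:align} removes it. If $f_l$ and $G$ are linear in $u$, the interior terms in \eqref{eq:aligned} cancel exactly.
\end{remark}

\subsection{Structural conditions}

Throughout, \eqref{eq:pde} has a solution $U\in C^\infty(\overline\Omega\times[0,T])$. Near its range, $f_l$ and $G$ are smooth in $u$, and $B$ and $N$ are bounded and Lipschitz in their state arguments, all uniformly in $x$. In the first condition below, $B=B(U,U,x)$, $N=N(U,g,x)$, all other matrices are evaluated at $U(x,t)$, and
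\[
M=A_\nu+NG',\qquad E=SM+M^{\top}S-SA_\nu .
\]

\paragraph{Condition 1 (Dissipative fluxes).} There is a smooth symmetric positive definite matrix $S(u)$ such that every $SA_l$ is symmetric. Moreover, $SB$ is symmetric, and for all $\varphi\in\mathbb R^m$,
\[
|SA_\nu\varphi|^2\le C\,\varphi\cdot SB\varphi\quad\text{on interior faces},\qquad
|M^\top S\varphi|^2\le C\,\varphi\cdot E\varphi\quad\text{on }\partial\Omega .
\]

\paragraph{Condition 2 (Local stability on the imaginary axis).} $|R(\mathrm iy)|<1$ for all sufficiently small real $y\neq0$.

\begin{remark}
The upwind choice $B=|A_\nu|$ and the local Lax--Friedrichs flux satisfy the interior part of Condition~1. Suppose that $G$ is smooth on each side of $\Omega$ and strictly dissipative, meaning that $SA_\nu$ is positive definite on $\ker G'$. Then $N=\varkappa S^{-1}G'^\top$ gives $E=SA_\nu+2\varkappa G'^\top G'$, which is positive definite for large $\varkappa$, so the boundary part holds. An example is a prescribed pressure at a subsonic outflow for the Euler equations; here $G$ is nonlinear in the conserved variables. Condition~2 holds for all three-stage third-order and four-stage fourth-order methods. It also holds whenever $R$ is the Taylor polynomial of $e^z$ of degree $\equiv0,3\pmod4$, so arbitrarily high orders are covered.
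\end{remark}

\section{Main results}\label{sec:results}

\subsection{Notation and setting}

We write $\lambda=\tau/h$ and $U^n=U(\cdot,t_n)$, and we always start from $u_h^0=\Pi U^0$. The norms $\nm\cdot$, $\nm\cdot_\partial$ and $\nm\cdot_{\mathrm f}$ are the $L^2$ norms on $\Omega$, on $\partial\Omega$, and on the union of all faces (counting both traces). Constants are independent of $h$, $\tau$ and $n$, but may depend on $U$, $T$ and an upper bound for $\lambda$. We use the standard estimates
\begin{equation}\label{eq:inv}
\begin{gathered}
h\nm{\nabla v}+h^{1/2}\nm v_{\mathrm f}\le C\nm v,\qquad \nm v_{L^\infty(K)}\le Ch^{-d/2}\nm v_{L^2(K)}\qquad(v\in V_h),\\
\nm{w-\Pi w}_{L^\infty}+h\nm{\nabla(w-\Pi w)}_{L^\infty}\le Ch^{k+1}\nm w_{W^{k+1,\infty}},
\end{gathered}
\end{equation}
with cellwise gradients, and the $L^\infty$ stability of $\Pi$.

Evaluate $A_l$, $B$, $N$ and $M$ along $U^n$. For $\varphi\in V_h$, define operators with values in $V_h$ by
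\begin{align*}
(H_nw,\varphi)&=\sum_{e\text{ interior}}\int_e\bigl(A_\nu\{w\}-\tfrac12B\jump w\bigr)\cdot\jump\varphi-\int_{\partial\Omega}Mw\cdot\varphi,\\
(L_nv,\varphi)&=\sum_{K,l}(A_lv,\partial_l\varphi)_K+(H_nv,\varphi),\qquad\quad
(\Lambda_n\delta,\varphi)=\int_{\partial\Omega}N\delta\cdot\varphi .
\end{align*}
Thus $L_n$ is the usual linearized DG operator with homogeneous boundary data. By \eqref{eq:inv},
\begin{equation}\label{eq:bounds}
\nm{L_nv}\le Ch^{-1}\nm v,\qquad\nm{H_nw}\le Ch^{-1/2}\nm w_{\mathrm f},\qquad\nm{\Lambda_n\delta}\le Ch^{-1/2}\nm\delta_\partial .
\end{equation}
The differences $L_{n+1}-L_n$ and $\Lambda_{n+1}-\Lambda_n$ obey the same bounds with an extra factor $\tau$.

\subsection{Statements}

\begin{theorem}[Full-order convergence]\label{thm:main}
Assume Conditions 1 and 2, $k>(d+1)/2$ and $r>1+d/2$. There are $\lambda_0,h_0,C>0$ such that, for $\tau\le\lambda_0h$ and $h\le h_0$, the scheme \eqref{eq:rkdg} with the data \eqref{eq:aligned} is well defined and
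\begin{equation}\label{eq:main}
\max_{n\tau\le T}\nm{u_h^n-U^n}\le C(h^{k+1/2}+\tau^r).
\end{equation}
Suppose in addition that $d=1$, that $A_1(U)$ is invertible on $\overline\Omega\times[0,T]$, and that $B(u,u,x)=|A_1(u)|$. Then the bound improves to $C(h^{k+1}+\tau^r)$.
\end{theorem}

The exponent $k+1/2$ is the usual one for DG methods on general meshes; see \cite{Pet} for its sharpness. The next theorem needs neither of the two conditions, and its hypothesis makes no reference to the stage data.

\begin{theorem}[No loss of time step]\label{thm:cfl}
Let $k,r>1+d/2$, and let $\lambda_1,C_s>0$ be arbitrary. There are $h_0,C>0$ with the following property. If $h\le h_0$, $\tau\le\lambda_1h$, and
\[
\nm{R(\tau L_{n-1})\cdots R(\tau L_j)}\le C_s\qquad\text{for all }0\le j<n\le T/\tau ,
\]
then the scheme \eqref{eq:rkdg} with the data \eqref{eq:aligned} satisfies $\max_{n\tau\le T}\nm{u_h^n-U^n}\le C(h^k+\tau^r)$.
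\end{theorem}

We call a rule for the stage data \emph{data-only} if $\gamma^{n,i}$ is determined by $g$, $n$, $i$, $\tau$, the mesh and the equations, and not by the initial value or the solution. Both (T0) and (T1) are data-only.

\begin{theorem}[Sharp orders of data-only treatments]\label{thm:sharp}
Let $\mu\in\{0,1\}$ and $r\ge3+\mu$.
\begin{enumerate}
\item[(a)] Assume Conditions 1 and 2, $d\le3$ and $k>(d+1)/2$. If $\mu=0$, use (T0). If $\mu=1$, use (T1) and assume that $G$ is linear in $u$. Then there are $\lambda_0,h_0,C>0$ such that, for $\tau\le\lambda_0h$ and $h\le h_0$,
\[
\max_{n\tau\le T}\nm{u_h^n-U^n}\le C\bigl(h^{k+1/2}+\tau^{3+\mu}h^{-1/2}\bigr).
\]
\item[(b)] Assume $\deg R=s$ and $k\ge2+2\mu$, and fix $\lambda>0$. There are a $2\times2$ system on $(0,1)$, with $G$ linear if $\mu=1$, and two smooth solutions with $g\equiv0$ that satisfy Condition~1, such that the following holds. For every data-only rule and every sufficiently fine uniform mesh, at least one of the two solutions has
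\[
\nm{u_h^1-U^1}\ge c\,h^{5/2+\mu},\qquad c=c(\lambda)>0 .
\]
\end{enumerate}
\end{theorem}

The hypothesis $\deg R=s$ holds for every method with $s=r$. Part (b) shows that order reduction occurs even for constant boundary data.

\section{Proofs of the results for the aligned data}\label{sec:proofs}

The argument has four steps.
\begin{description}
\item[Step 1.] Derive an error equation that is valid for arbitrary stage data.
\item[Step 2.] Use alignment to show that the data \eqref{eq:aligned} contribute only a harmless source.
\item[Step 3.] Prove an energy estimate for the linearized scheme with sources on faces.
\item[Step 4.] Apply Gr\"onwall's inequality, with a correction function in one dimension.
\end{description}

\subsection{Reference solutions and the error equation}

As in \cite{ZS,PLW}, we apply the RK method to the differential equation itself:
\[
U^{n,i}=U^n+\tau\sum_{j<i}a_{ij}\mathcal F(U^{n,j}),\qquad1\le i\le s+1 .
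\]
These are smooth functions of $(x,t_n,\tau)$, and $U^{n,i}-U^n=O(\tau)$ in $W^{k+1,\infty}$. Their Taylor coefficients in $\tau$ are finite sums of elementary differentials of $\mathcal F$, which make sense pointwise. The order conditions \cite[Section II.2]{HNW} therefore give $U^{n,s+1}-U^{n+1}=O(\tau^{r+1})$ uniformly on $\overline\Omega$. The same applies to the auxiliary method.

The ideal stage data would be $G(U^{n,i},x)$, which are unknown. Put
\[
\delta^{n,i}=\gamma^{n,i}-G(U^{n,i},x),\qquad e^n=u_h^n-\Pi U^n,\qquad\eta^n=U^n-\Pi U^n,\qquad X_n=\tau L_n,
\]
\[
\Delta^n=\Bigl(\tau+\max_i\nm{\delta^{n,i}}_{L^\infty(\partial\Omega)}\Bigr)\,h^{-1/2}\max_i\nm{\delta^{n,i}}_\partial .
\]
Define polynomials by $(C_1(z),\dots,C_s(z))=b^\top(I-z\ba)^{-1}$ and $\Phi=\sum_iC_i$. Then $R(z)=1+z\Phi(z)$ and $\Phi(0)=1$.

\begin{lemma}[Error equation]\label{lem:err}
Let $\tau\le\lambda_1h$ and $k>d/2$. There is $c_*>0$ with the following property for small $h$. If $|\delta^{n,i}|\le h$ for all $i$ and $\nm{e^n}+\Delta^n\le c_*h^{1+d/2}$, then the step \eqref{eq:rkdg} is well defined and
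\begin{equation}\label{eq:err}
e^{n+1}=R(X_n)e^n-\tau\Phi(X_n)H_n\eta^n+\tau\sum_{i=1}^sC_i(X_n)\Lambda_n\delta^{n,i}+\tau\varrho^n ,
\end{equation}
where $\nm{\varrho^n}\le C(\nm{e^n}+h^{k+1}+\tau^r+\Delta^n)$.
\end{lemma}

\begin{proof}
Let $\xi^i=u_h^{n,i}-\Pi U^{n,i}$, $\eta^{n,i}=U^{n,i}-\Pi U^{n,i}$ and $\omega=u_h^{n,i}-U^{n,i}=\xi^i-\eta^{n,i}$. Suppose that $\nm{\xi^i}_{L^\infty}\le h$. Then $u_h^{n,i}$ and $U^{n,i}$ lie within $O(h)$ of $U^n$. Taylor expansion and the Lipschitz continuity of $B$ and $N$ give
\begin{align*}
f_l(u_h^{n,i})-f_l(U^{n,i})&=A_l\omega+O(h|\omega|),\\
\hat f(u_h^{n,i})-f_\nu(U^{n,i})&=A_\nu\{\omega\}-\tfrac12B\jump\omega+O\bigl(h|\omega^-|+h|\omega^+|\bigr),\\
\hat f_\partial(u_h^{n,i},\gamma^{n,i})-f_\nu(U^{n,i})&=M\omega-N\delta^{n,i}+O\bigl(h|\omega|+(\tau+|\delta^{n,i}|)|\delta^{n,i}|\bigr).
\end{align*}
Integration by parts shows that $(\mathcal F(U^{n,i}),\varphi)$ is the DG form with the exact fluxes of $U^{n,i}$. Since $\partial_l\varphi\in V_h$ and $A_l$ varies by $O(h)$ on each cell, $\sum_K(A_l\eta^{n,i},\partial_l\varphi)_K=O(h^{k+1})\nm\varphi$. Moreover $\eta^{n,i}-\eta^n=O(\tau h^{k+1})$ pointwise, so $\nm{H_n(\eta^{n,i}-\eta^n)}\le Ch^{k+1}$. With \eqref{eq:inv}, we obtain
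\begin{equation}\label{eq:lin}
\mathcal L(u_h^{n,i},\gamma^{n,i})-\Pi\mathcal F(U^{n,i})=L_n\xi^i-H_n\eta^n+\Lambda_n\delta^{n,i}+\varrho^{n,i},
\end{equation}
where $\nm{\varrho^{n,i}}\le C(\nm{\xi^i}+h^{k+1}+\Delta^n)$.

Now $\xi^1=e^n$, and $\xi^i-e^n$ is $\tau\sum_{j<i}a_{ij}$ times the left side of \eqref{eq:lin} at stage $j$. By \eqref{eq:bounds} and induction on $i$,
\[
\nm{\xi^i}\le C(\nm{e^n}+h^{k+1}+\Delta^n).
\]
For small $c_*$ and $h$, this bound and \eqref{eq:inv} give $\nm{\xi^i}_{L^\infty}\le h$, which justifies the use of \eqref{eq:lin} at the next stage. Solving the linear stage recursion and using $e^{n+1}=\xi^{s+1}+O(\tau^{r+1})$ yields \eqref{eq:err}.
\end{proof}

\subsection{Accuracy of the aligned data}

This is the only place where \eqref{eq:align} is used. The essential point is the factor $h$ in front of the error in \eqref{eq:key}.

\begin{lemma}[Cancellation by alignment]\label{lem:key}
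Let $\tau\le\lambda_1h$ and $\nm{e^n}_{L^\infty}\le h$, with $h$ small. On each boundary cell $K$, the data \eqref{eq:aligned} satisfy
\begin{equation}\label{eq:key}
\sup_{\partial K\cap\partial\Omega}|\delta^{n,i}|\le Ch\bigl(\nm{e^n}_{L^\infty(K)}+h^{k+1}\bigr)+C\tau^{r+1}.
\end{equation}
Consequently, $h^{-1/2}\nm{\delta^{n,i}}_\partial\le C(\nm{e^n}+h^{k+1}+\tau^r)$.
\end{lemma}

\begin{proof}
All $O(\cdot)$ terms are measured in $L^\infty(K)$. Fix $x_K\in K$ and put
\[
\varepsilon=\nm{e^n}_{L^\infty(K)}+h^{k+1},\qquad D=-\sum_lA_l(U^n(x_K))\partial_l,\qquad\chi=-\Pi D\eta^n .
\]
Then $\varepsilon=O(h)$, $\tau\chi=O(\varepsilon)$, and $\tau D$ is bounded on $V_h|_K$.

Let $V$ be a reference stage of the main method, or of the auxiliary method with step $\theta_\ell\tau$. Let $q=\Pi V+\zeta$ with $\zeta\in V_h|_K$ and $\zeta=O(\varepsilon)$. We have $q-V=O(\varepsilon)$, $\nabla(q-V)=O(\varepsilon/h)$ and $A_l(q)-A_l(U^n(x_K))=O(h)$. Hence
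\[
\mathcal F(q)-\mathcal F(V)=-\sum_l\Bigl(A_l(q)\partial_l(q-V)+\bigl(A_l(q)-A_l(V)\bigr)\partial_lV\Bigr)=D(q-V)+O(\varepsilon).
\]
By \eqref{eq:inv}, $V-\Pi V-\eta^n=O(\tau h^{k+1})$, and its gradient is $O(\tau h^k)$. Therefore
\[
\Pi\mathcal F(q)-\Pi\mathcal F(V)=D\zeta+\chi+O(\varepsilon).
\]
Up to $O(\varepsilon)$, the differences $\zeta$ thus follow the RK recursion for the linear system $\zeta'=D\zeta+\chi$ with initial value $e^n$. By induction over the stages they remain $O(\varepsilon)$, and they agree with the stages for that linear system up to $O(h\varepsilon)$.

For a polynomial $P$, put $\widehat P(z)=(P(z)-P(0))/z$ and
\[
\mathcal T[P]=P(\tau D)e^n+\tau\widehat P(\tau D)\chi-P(0)\eta^n .
\]
Let $\widetilde U^\ell$ be the result of one auxiliary step of size $\theta_\ell\tau$ for $\partial_tu=\mathcal F(u)$, started at $U^n$. We have shown that
\[
q^i-U^{n,i}=\mathcal T[P_i]+O(h\varepsilon),\qquad\tilde q^{\,\ell}-\widetilde U^\ell=\mathcal T[\widetilde R(\theta_\ell\,\cdot)]+O(h\varepsilon).
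\]
These differences are $O(\varepsilon)$, and all four functions lie within $O(h)$ of $U^n$. Also $g(x,t_n+\theta_\ell\tau)-G(\widetilde U^\ell,x)=O(\tau^{r+1})$. Since $\mathcal T$ is linear in $P$, \eqref{eq:aligned} gives
\begin{align*}
\delta^{n,i}&=G(q^i,x)-G(U^{n,i},x)-\sum_\ell\alpha_{i\ell}\bigl(G(\tilde q^{\,\ell},x)-G(\widetilde U^\ell,x)\bigr)+O(\tau^{r+1})\\
&=G'(U^n,x)\,\mathcal T\Bigl[P_i-\sum_\ell\alpha_{i\ell}\widetilde R(\theta_\ell\,\cdot)\Bigr]+O(h\varepsilon+\tau^{r+1}).
\end{align*}
The first term vanishes by \eqref{eq:align}, which proves \eqref{eq:key}. To obtain the last assertion, square \eqref{eq:key}, integrate over $\partial\Omega$, and use $h^{d-1}\nm{e^n}^2_{L^\infty(K)}\le Ch^{-1}\nm{e^n}^2_{L^2(K)}$.
\end{proof}

For small $h$, Lemma~\ref{lem:key} gives $|\delta^{n,i}|\le h$ and $\Delta^n\le Ch(\nm{e^n}+h^{k+1}+\tau^r)$. Suppose $k>d/2$ and $r>1+d/2$, and decrease $c_*$ if necessary. Then both lemmas apply whenever $h$ is small and
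\begin{equation}\label{eq:apriori}
\nm{e^n}\le\tfrac12c_*h^{1+d/2}.
\end{equation}
By \eqref{eq:bounds}, the boundary term in \eqref{eq:err} can be absorbed into the remainder:
\begin{equation}\label{eq:err2}
e^{n+1}=R(X_n)e^n-\tau\Phi(X_n)H_n\eta^n+\tau\varrho^n,\qquad\nm{\varrho^n}\le C(\nm{e^n}+h^{k+1}+\tau^r).
\end{equation}

\subsection{$L^2$ stability with sources}

Assume Conditions 1 and 2. Put $S_K=S(U^n(x_K))$ for some $x_K\in K$, and define
\[
\ip vw_n=\sum_K(S_Kv,w)_K,\qquad J_n(v,w)=\sum_{e\text{ interior}}\int_eSB\jump v\cdot\jump w+\int_{\partial\Omega}Ev\cdot w .
\]
The form $J_n$ is symmetric and nonnegative. We write $|v|_J^2=J_n(v,v)$, so that $|v|_J\le Ch^{-1/2}\nm v$ on $V_h$.

\begin{lemma}\label{lem:skew}
For $v,\varphi\in V_h$ and piecewise smooth $w$,
\begin{align}
\bigl|\ip{L_nv}\varphi_n+\ip v{L_n\varphi}_n+J_n(v,\varphi)\bigr|&\le C\nm v\nm\varphi,\label{eq:skew}\\
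|\ip{H_nw}\varphi_n|&\le C\nm w_{\mathrm f}\bigl(|\varphi|_J+\nm\varphi\bigr).\label{eq:face}
\end{align}
The boundary part of $H_n$ alone satisfies \eqref{eq:face} with $\nm w_\partial$ in place of $\nm w_{\mathrm f}$.
\end{lemma}

\begin{proof}
Test with the function $S_K\varphi\in V_h$. Changing a coefficient by $O(h)$ costs $O(\nm v\nm\varphi)$ in \eqref{eq:skew} and $O(h^{1/2}\nm w_{\mathrm f}\nm\varphi)$ in \eqref{eq:face}. So we may freeze $A_l$ on each cell and replace $S_K$ by $S$ on each face. The volume terms in \eqref{eq:skew} then sum to $\sum_K\int_{\partial K}SA_\nu v\cdot\varphi$, with outward normals. This equals
\[
-\sum_{e\text{ interior}}\int_e\bigl(SA_\nu\{v\}\cdot\jump\varphi+SA_\nu\{\varphi\}\cdot\jump v\bigr)+\int_{\partial\Omega}SA_\nu v\cdot\varphi .
\]
Adding the face terms of $L_n$ leaves $-J_n(v,\varphi)$. For \eqref{eq:face}, move the matrices onto $\varphi$. Condition~1 bounds $SA_\nu\jump\varphi$, $SB\jump\varphi$ and $M^\top S\varphi$ in $L^2$ by $C|\varphi|_J$.
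\end{proof}

The next proof is a modified-energy form of the energy method for RK schemes in \cite{SS,XZSW}.

\begin{lemma}[Energy estimate]\label{lem:stab}
There is $\lambda_0>0$ such that, for $\tau\le\lambda_0h$, there are quadratic forms $\mathcal E_n$ on $V_h$, uniformly equivalent to $\nm\cdot^2$, with the following property. If
\[
v^+=R(X_n)v+\tau\Phi(X_n)\sigma+\tau\varrho,\qquad|\ip\sigma\varphi_n|\le\Gamma\bigl(|\varphi|_J+\nm\varphi\bigr)\quad\forall\varphi\in V_h,
\]
then $\mathcal E_{n+1}(v^+)\le(1+C\tau)\mathcal E_n(v)+C\tau(\Gamma^2+\nm\varrho^2)$.
\end{lemma}

\begin{proof}
We drop the index $n$ and take adjoints with respect to $\ip\cdot\cdot$. Let $\widehat J$ be the operator with $\ip{\widehat Jv}w=J(v,w)$, and put $Y=\frac\tau2(L-L^*-\widehat J)$. Then
\[
Y+Y^*=-\tau\widehat J,\qquad\nm Y\le C\lambda,\qquad\nm{X-Y}\le C\tau ,
\]
the last bound by \eqref{eq:skew}. Since $\nm\sigma\le Ch^{-1/2}\Gamma$, replacing $X$ by $Y$ changes $\varrho$ by $O(\nm v+\Gamma)$. We may therefore assume $X=Y$.

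\emph{Construction of the energy.} For a real polynomial $\mathsf q(x,y)=\sum\mathsf q_{ij}x^iy^j$, set $Q_{\mathsf q}(v)=\sum\mathsf q_{ij}\ip{Y^iv}{Y^jv}$. Then
\[
Q_{\mathsf q}(R(Y)v)=Q_{R(x)R(y)\mathsf q}(v),\qquad Q_{(x+y)\mathsf q}(v)=-\tau\sum\mathsf q_{ij}J(Y^iv,Y^jv).
\]
Define the polynomial $\mathsf c$ by $\mathsf c(y^2)=|R(\mathrm iy)|^2-1$. By Condition~2, $\mathsf c(t)=-\beta t^\rho+O(t^{\rho+1})$ for some $\beta>0$ and $\rho\ge1$. The polynomial $R(x)R(y)-1-\mathsf c(xy)$ vanishes for $y=-x$. So it equals $(x+y)\mathsf b(x,y)$, where $\mathsf b$ is symmetric and $\mathsf b(0,0)=1$. Let $\mathsf p$ be the Taylor polynomial of total degree $2\rho-2$ of $\mathsf b^{-1}\sum_{j<\rho}(xy)^j$, and put $\mathcal E=Q_{\mathsf p}$. Since $\mathsf p(0,0)=1$, we have $\mathcal E(v)=(1+O(\lambda))\ip vv$. Between two time levels, $S_K$ and $Y$ change by $O(\tau)$, so $\mathcal E_{n+1}\le(1+C\tau)\mathcal E_n$.

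\emph{Dissipation.} By construction,
\[
\bigl(R(x)R(y)-1\bigr)\mathsf p=-\beta(xy)^\rho+\mathsf q_1+(x+y)\Bigl(\sum_{j<\rho}(xy)^j+\mathsf q_2\Bigr).
\]
Each monomial of $\mathsf q_1$ is divisible by $(xy)^\rho$ and has degree above $2\rho$. Each monomial of $\mathsf q_2$ has degree at least $2\rho-1$, so it is divisible by $x^\rho$ or by $y^\rho$. Put
\[
\mathcal D=\tau\sum_{j<\rho}|Y^jv|_J^2+\ip{Y^\rho v}{Y^\rho v}.
\]
Since $\tau|w|_J^2\le C\lambda\nm w^2$, we have $\tau|Y^jv|_J^2\le C\lambda\mathcal D$ for each fixed $j\ge\rho$. Hence $\mathsf q_1$ and $\mathsf q_2$ contribute at most $C\lambda^{1/2}\mathcal D$. For small $\lambda_0$, it follows that
\begin{equation}\label{eq:diss}
\mathcal E(R(Y)v)\le\mathcal E(v)-\tfrac12\min(1,\beta)\,\mathcal D .
\end{equation}

\emph{Sources.} For fixed $i$ and $j$, we claim that
\begin{equation}\label{eq:words}
\tau\,|Y^{*i}Y^jv|_J^2\le C\mathcal D .
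\end{equation}
Substitute $Y^*=-Y-\tau\widehat J$ and expand. One term is $\pm Y^{i+j}v$, which obeys the bound. Each other term has the form $W\tau\widehat JY^{j'}v$ with $\nm W\le C$. Its norm is at most $C\tau h^{-1/2}|Y^{j'}v|_J\le C\mathcal D^{1/2}$, so it obeys the bound too.

The symmetric bilinear form of $\mathcal E$, evaluated at $R(Y)v$ and $\Phi(Y)\sigma$, is a fixed linear combination of terms $\ip{Y^{*i}Y^jv}\sigma$. Using \eqref{eq:diss}, \eqref{eq:words} and $\tau^2\nm\sigma^2\le C\tau\Gamma^2$, we find
\[
\mathcal E(v^+)\le\mathcal E(v)-\tfrac12\min(1,\beta)\,\mathcal D+C\tau^{1/2}\Gamma\mathcal D^{1/2}+C\tau\bigl(\nm v^2+\Gamma^2+\nm\varrho^2\bigr).
\]
Young's inequality and $\mathcal E_{n+1}\le(1+C\tau)\mathcal E_n$ finish the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We prove \eqref{eq:apriori} by induction on $n$. It holds for $e^0=0$. Suppose it holds up to step $n$, so that \eqref{eq:err2} is available at those steps. By \eqref{eq:face} and \eqref{eq:inv}, Lemma~\ref{lem:stab} applies with $\sigma=-H_j\eta^j$ and $\Gamma=Ch^{k+1/2}$. Thus
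\[
\mathcal E_{j+1}(e^{j+1})\le(1+C\tau)\mathcal E_j(e^j)+C\tau(h^{2k+1}+\tau^{2r}),\qquad j\le n .
\]
Gr\"onwall's inequality gives $\nm{e^{n+1}}\le C(h^{k+1/2}+\tau^r)$, with $C$ independent of $n$. This is $o(h^{1+d/2})$ by the assumptions on $k$ and $r$, so \eqref{eq:apriori} holds at step $n+1$ for small $h$. Since $\nm{\eta^n}\le Ch^{k+1}$, \eqref{eq:main} follows.

For $d=1$, we add a correction function, which turns $\Pi$ into the characteristic Gauss--Radau projection (cf.\ \cite{ZS}). On $K=(x_-,x_+)$, let $\mathsf P_K^\pm$ be the spectral projections of $A_1(U^n(x_K))$ for its positive and its negative eigenvalues. Let $\mathsf L_k$ be the Legendre polynomial on $K$ with $\mathsf L_k(x_\pm)=(\pm1)^k$. Define
\[
Z^n|_K=\bigl(\mathsf P_K^+\eta^n(x_+)+(-1)^k\mathsf P_K^-\eta^n(x_-)\bigr)\mathsf L_k ,
\]
with traces taken from inside $K$. Then $\mathsf P_K^\pm(Z^n-\eta^n)(x_\pm)=0$. The eigenvalues stay away from zero, so the projections depend smoothly on $(x,t)$. Hence $Z^n=O(h^{k+1})$ and $Z^{n+1}-Z^n=O(\tau h^{k+1})$ pointwise.

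Since $(R(X_n)-I)Z^n=\tau\Phi(X_n)L_nZ^n$, the corrected error $v^n=e^n-Z^n$ satisfies
\[
v^{n+1}=R(X_n)v^n+\tau\Phi(X_n)\sigma^n+\tau\varrho^n+Z^n-Z^{n+1},\qquad\sigma^n=L_nZ^n-H_n\eta^n .
\]
We estimate the three parts of $\sigma^n$.
\begin{itemize}
\item The volume part has norm $O(h^{k+1})$, because $\mathsf L_k$ is orthogonal to $\mathbb P^{k-1}$ and $A_1$ varies by $O(h)$ on $K$.
\item At an interior node, with $\nu=1$, the flux is $A_1\mathsf P^+(Z^n-\eta^n)^-+A_1\mathsf P^-(Z^n-\eta^n)^+$, where $\mathsf P^\pm$ are the projections at that node. They differ by $O(h)$ from those of the adjacent cells. So the flux is $O(h^{k+2})$, and this part also has norm $O(h^{k+1})$.
\item The boundary part, tested with $\varphi$, is at most $Ch^{k+1}(|\varphi|_J+\nm\varphi)$ by Lemma~\ref{lem:skew}.
\end{itemize}
Lemma~\ref{lem:stab} now applies with $\Gamma=Ch^{k+1}$. Since $\nm{v^0}\le Ch^{k+1}$, Gr\"onwall's inequality gives $\nm{v^n}\le C(h^{k+1}+\tau^r)$. The same bound follows for $u_h^n-U^n$. \qed

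\subsection{Proof of Theorem~\ref{thm:cfl}}

Lemmas~\ref{lem:err} and~\ref{lem:key} use neither Condition~1 nor Condition~2, and they hold for any $\lambda_1$. Suppose that \eqref{eq:apriori} holds up to step $n$. By \eqref{eq:bounds}, $\nm{H_j\eta^j}\le Ch^k$. Iterating \eqref{eq:err2} and using the stability hypothesis, we get
\[
\nm{e^{n+1}}\le C\tau\sum_{j\le n}\bigl(\nm{e^j}+h^k+\tau^r\bigr).
\]
Hence $\nm{e^{n+1}}\le C(h^k+\tau^r)=o(h^{1+d/2})$, which closes the induction. \qed

\section{Treatments that use only the boundary values}\label{sec:data}

Put $\kappa=c^2-2\ba c$, where $c^2$ is taken componentwise, and
\[
W_\mu(z)=\sum_iC_i(z)(\ba^\mu\kappa)_i=\sum_{j\ge0}z^j\,b^\top\ba^{j+\mu}\kappa .
\]
The polynomial $W_0$ is familiar from the theory of weak stage order \cite{BKRSS}. Taylor expansion of the reference stages gives
\[
U^{n,i}=U+c_i\tau U_t+(\ba c)_i\tau^2U_{tt}+(\ba^2c)_i\tau^3U_{ttt}+\tfrac12(\ba\kappa)_i\tau^3\mathcal F''(U)(U_t,U_t)+O(\tau^4),
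\]
where $U$ and its derivatives are evaluated at $t_n$. Recall that $g=G(U,x)$ and $p_{ij}=(\ba^j\mathbf 1)_i$. In the two cases of Theorem~\ref{thm:sharp}(a), we obtain
\begin{equation}\label{eq:defect}
\delta^{n,i}=\tau^{2+\mu}(\ba^\mu\kappa)_i\,\psi(\cdot,t_n)+O(\tau^{3+\mu}),\qquad
\psi=\begin{cases}\frac12G'U_{tt},&\mu=0,\\[2pt]-\frac12G'\mathcal F''(U)(U_t,U_t),&\mu=1.\end{cases}
\end{equation}

\subsection{Correction functions and the upper bound}

The defect \eqref{eq:defect} produces a numerical boundary layer; see \cite{SVH,RSSZ} for linear problems. We capture this layer by a correction function built from the stage weights.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Since $r\ge3+\mu$, the order conditions give $W_\mu(0)=0$. Indeed, $b^\top\kappa=\frac13-\frac26$ for $r\ge3$, and $b^\top\ba\kappa=\frac1{12}-\frac2{24}$ for $r\ge4$. Write $W_\mu(z)=z\widehat W(z)$. For small $\lambda_0$, the operator $\Phi(X_n)=I+O(\lambda)$ has a bounded inverse. Define
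\[
Z^n=\tau^{3+\mu}\,\Phi(X_n)^{-1}\widehat W(X_n)\Lambda_n\psi(\cdot,t_n),\qquad\varepsilon=\tau^{3+\mu}h^{-1/2}.
\]
By \eqref{eq:bounds} and the bounds on differences that follow it, $\nm{Z^n}\le C\varepsilon$ and $\nm{Z^{n+1}-Z^n}\le C\tau\varepsilon$. By \eqref{eq:defect}, $\Delta^n\le C\varepsilon$ and
\[
\tau\sum_iC_i(X_n)\Lambda_n\delta^{n,i}=(R(X_n)-I)Z^n+O(\tau\varepsilon)\quad\text{in }L^2(\Omega).
\]
As long as Lemma~\ref{lem:err} applies, $v^n=e^n+Z^n$ therefore satisfies
\[
v^{n+1}=R(X_n)v^n-\tau\Phi(X_n)H_n\eta^n+\tau\tilde\varrho^n,\qquad\nm{\tilde\varrho^n}\le C(\nm{v^n}+h^{k+1}+\varepsilon),
\]
where we used $\tau^r\le C\varepsilon$. Lemma~\ref{lem:stab} and Gr\"onwall's inequality give $\nm{e^{n+1}}\le C(h^{k+1/2}+\varepsilon)$. We have $\varepsilon\le\lambda^3h^{5/2}$ and $1+d/2\le5/2$. After decreasing $\lambda_0$ and $h_0$, the hypotheses of Lemma~\ref{lem:err} thus hold at the next step, and induction completes the proof.
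\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
On $(0,1)$, consider the system for $u=(v,w)$,
\[
v_t+(v+\mu w^2)_x=0,\qquad w_t-w_x=0 .
\]
At $x=0$, take $G=v+(1-\mu)w^2$ and $N=(1,0)^\top$. At $x=1$, take $G=w$ and $N=(0,1)^\top$. The wave speeds are $\pm1$, and we use $B=|A_1|=I$.

The first solution is $U\equiv0$. For the second, choose $w_0\in C_c^\infty(-\frac12,\frac12)$ with $w_0(x)=x+\mu x^2$ for $|x|\le\frac14$, and put
\[
w=w_0(x+t),\qquad v=-\bigl(1-\tfrac32\mu\bigr)w_0(t-x)^2-\tfrac12\mu\,w_0(x+t)^2 .
\]
Both solutions have $g\equiv0$ at both ends.

To check Condition~1, use the characteristic components $\varphi_1=\varphi_v+\mu w\varphi_w$ and $\varphi_2=\varphi_w$, and define $S$ by $\varphi\cdot S\varphi=\varphi_1^2+\varkappa\varphi_2^2$. Then
\[
\varphi\cdot E\varphi=\varphi_1^2+2(2-3\mu)w\,\varphi_1\varphi_2+\varkappa\varphi_2^2\quad\text{at }x=0,\qquad
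\varphi\cdot E\varphi=\varphi_1^2+\varkappa\varphi_2^2\quad\text{at }x=1,
\]
since $w=0$ at $x=1$. Both forms are positive definite for large $\varkappa$, and so is $SB=S$.

Number the cells $K_1,K_2,\dots$ from the left, and consider the first time step on $K_1\cup\dots\cup K_s$. For small $h$, its domain of dependence lies in $[0,\frac14]$. There, for either solution, all reference stages are polynomials of degree at most $2+2\mu\le k$. The scheme for $w$ is the decoupled upwind scheme, with outflow at $x=0$, so it reproduces the reference stages of $w$ exactly. The stage errors in $v$ then satisfy the upwind RKDG scheme for $v_t+v_x=0$, with zero initial value and inflow data $\delta^{0,i}=\gamma^{0,i}-G(U^{0,i},0)$. Let $X$ and $\Lambda$ denote the scalar analogues of $X_n$ and $\Lambda_n$. On these cells, the error in $v$ at time $\tau$ is
\[
\tau\sum_iC_i(X)\Lambda\delta^{0,i}+O(\tau^{r+1})\quad\text{pointwise}.
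\]

A data-only rule gives the same $\gamma^{0,i}$ for both solutions, so these values cancel in the difference of the two errors. For $g\equiv0$, both (T0) and (T1) give zero data. Hence \eqref{eq:defect} is an expansion of $-G(U^{0,i},0)$ for the second solution. At $x=t=0$, we have $\psi=\frac12v_{tt}=-1$ if $\mu=0$, and $\psi=(w_t^2)_x=4$ if $\mu=1$. The difference of the errors is therefore
\begin{equation}\label{eq:diff}
\psi\,\tau^{2+\mu}\,W_\mu(X)\,\tau\Lambda1+O(\tau^{3+\mu})\quad\text{pointwise},\qquad\psi\ne0 .
\end{equation}

It remains to show that the leading term does not vanish. We have $\kappa_1=0$ and $\kappa_2=a_{21}^2$, and the row vector $b^\top\ba^j$ is supported on its first $s-j$ entries. So $b^\top\ba^j\kappa=0$ for $j\ge s-1$, while
\[
b^\top\ba^{s-2}\kappa=b_sa_{s,s-1}\cdots a_{32}\,a_{21}^2 .
\]
This number is nonzero, because $b_sa_{s,s-1}\cdots a_{21}$ is the coefficient of $z^s$ in $R$. Thus $W_\mu$ has exact degree $j_*=s-2-\mu$.

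Let $\vartheta=\sum_{l\le k}(-1)^l(2l+1)\mathsf L_l$ on $(0,1)$. This polynomial represents evaluation at $0$ on $\mathbb P^k$, and $\vartheta(1)=(-1)^k(k+1)\ne0$. By the upwind structure, $X^j\tau\Lambda1$ is supported in $K_1\cup\dots\cup K_{j+1}$. On $K_{j+1}$ it equals $\lambda^{j+1}\vartheta(1)^j\vartheta(x/h-j)$. So only the top coefficient of $W_\mu$ contributes on $K_{j_*+1}$. For small $h$, the $L^2(K_{j_*+1})$ norm of \eqref{eq:diff} is at least $2c\,h^{5/2+\mu}$ with $c=c(\lambda)>0$. One of the two errors is at least half as large.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Explicit RKDG schemes can keep their full temporal order at the boundary of a nonlinear hyperbolic system without a smaller time step. Theorem~\ref{thm:sharp} shows that the stage data must use the interior solution to achieve this. The alignment condition \eqref{eq:align} lets them do so while leaving the linearized scheme unchanged to leading order.

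The results have some limits. They concern smooth solutions, exact integration and schemes without limiters. The constant $\lambda_0$ in Theorem~\ref{thm:main} is not explicit. For larger CFL numbers, Theorem~\ref{thm:cfl} assumes linear stability and gives spatial order $k$. We report no numerical experiments, so the size of the error constants in practice remains to be tested.

Lemma~\ref{lem:key} uses only a local polynomial representation of the solution. We therefore expect it to carry over to other spatial discretizations and to nonlinear interface conditions. Viscous problems with implicit stages would need a different predictor, because $\tau D$ is then unbounded.

\end{document}
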